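\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Schatten Norms in Data Streams: One Sketch at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about a matrix given as a data stream is how much memory and time it takes to estimate its Schatten $p$-norm. For an $n\times n$ positive semidefinite matrix and integer $p\ge2$, or for any matrix and even $p$, Braverman, Chestnut, Krauthgamer, Li, Woodruff and Yang gave two algorithms with update time $O_p(\eps^{-2})$. One makes a single pass and uses $O_p(\eps^{-2}n^{2-4/p})$ words. The other makes $\ceil{p/2}$ passes and uses $O_p(\eps^{-2}n^{1-1/(p-1)})$ words. Their analysis enumerates diagrams for Gaussian sketches, and then moves to sparse sketches by decoupling.

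We give a short, self-contained proof of the whole theorem. After rescaling the input, a two-line induction on the number of sketches bounds the variance for both algorithms. It applies directly to sparse sketches and needs only the second moments of a single sketch.
\end{abstract}

\section{Introduction}

A large matrix $A$ is often available only as a sequence of changes to its entries. In the \emph{turnstile model}, $A$ starts at zero, and a stream item $(a,b,\Delta)$ adds $\Delta$ to $A_{ab}$. An algorithm reads the stream once or a few times. It is judged by its space, its \emph{update time} per item, and the \emph{query time} it needs to answer when the stream ends.

Among the most studied statistics in this model are the \emph{Schatten $p$-norms}
\[
  \norm{A}_{S_p}=\Big(\sum_j\sigma_j^p\Big)^{1/p},
\]
where $\sigma_1,\sigma_2,\dots$ are the singular values of $A$. We revisit the main theorem of Braverman, Chestnut, Krauthgamer, Li, Woodruff and Yang on estimating these norms \cite[Theorem~3.8]{BCK}, which strengthens their Theorems~3.3 and~3.6. The estimator and the two algorithms are theirs, and our contribution is a simpler proof that they work. The lower bounds and row-order results of \cite{BCK} are separate results that we do not discuss.

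\subsection{New Analysis for PSD Matrices (or Even $p$)}

Table~\ref{tab:bounds} lists the bounds, and Theorem~\ref{thm:main} states them formally. If $A\in\R^{n\times n}$ is positive semidefinite (PSD), or if it is symmetric and $p$ is even, then $\norm{A}_{S_p}^p=\tr(A^p)$. Both algorithms estimate this trace by
\begin{equation}\label{eq:X}
  X=\tr(S_1S_2\cdots S_p),\qquad S_i=G_iAG_{i+1}^T,\qquad G_{p+1}=G_1,
\end{equation}
where $G_1\in\R^{t'\times n}$ and $G_2,\dots,G_p\in\R^{t\times n}$ are independent sparse random matrices and $t'\le t$. We show that
\begin{equation}\label{eq:condition}
  \Var(X)\le 3^p\,\norm{A}_{S_p}^{2p}
  \qquad\text{whenever}\qquad t'\,t^{p-1}\ge n^{p-2}.
\end{equation}
The two algorithms are the two extreme choices, $t'=t$ and $t'=1$.

\begin{table}[ht]
\centering
\begin{tabular}{|cll|lll|}
\hline
passes & $t'$ & $t$ & space & update time & query time\\
\hline
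$1$ & $t$ & $\ceil{n^{1-2/p}}$ & $\eps^{-2}n^{2-4/p}$ & $\eps^{-2}$ & $\eps^{-2}n^{(1-2/p)\omega}$\\
$\ceil{p/2}$ & $1$ & $\ceil{n^{1-1/(p-1)}}$ & $\eps^{-2}n^{1-1/(p-1)}$ & $\eps^{-2}$ & $\eps^{-2}$\\
\hline
\end{tabular}
\caption{The two algorithms of \cite{BCK}, with the costs proved here, up to factors that depend only on $p$. The exponent of matrix multiplication is denoted by $\omega$.}
\label{tab:bounds}
\end{table}

\paragraph*{Techniques}
The difficulty lies in the variance. The analysis in \cite{BCK} first takes the $G_i$ to be Gaussian, so that $A$ may be assumed diagonal. It expands $X^2$ over $2p$ indices, sorts the terms by diagrams and integer partitions, and bounds each class. It then revisits this calculation for $t'<t$. Finally, since sparse sketches are not rotation invariant, it groups the terms into walks and compares them with the Gaussian case by decoupling.

For $p=4$, the same paper has a much shorter argument, which removes the sketches one at a time and rotates the trace \cite[Section~3.1]{BCK}. That argument needs the matrix left inside to be PSD, which fails for larger $p$. We make this plan work for all $p$ by tracking the Frobenius norm, which requires no positivity.

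Let $P=G^TG$ for a sketch $G$ with $t$ rows. Inserting $P$ between two matrices $B$ and $M$ raises the expected squared Frobenius norm of their product by at most $\frac2t\norm{B}_F^2\norm{M}_F^2$. We rescale $A$ so that each of $A,A^2,\dots,A^p$ has squared Frobenius norm at most $t$. At this scale the factor $\norm{B}_F^2$, for $B$ a power of $A$, cancels the factor $1/t$, and each sketch costs only a factor of $3$. By convexity, the scale has to be checked only for $A$ and $A^p$, and this check produces the condition in \eqref{eq:condition}. The proof thus never expands $X^2$, and it uses no Gaussians, diagrams or decoupling.

\subsection{Previous Work}

The space bound $O_p(\eps^{-2}n^{2-4/p})$ was first obtained by Li, Nguyen and Woodruff \cite{LNW}, who sum over cycles in a Gaussian sketch. Kong and Valiant \cite{KV} made such sums fast to evaluate by keeping only increasing cycles. Chu and Cortinovis \cite{CC} and Horesh, Kalantzis, Lu and Nowicki \cite{HKLN} later refined the variance analysis of that estimator. These works use dense sketches, and so do not give the update time in Table~\ref{tab:bounds}. Li and Woodruff \cite{LW} showed that dimension $n^{2-4/p}$ is necessary for linear sketches of general matrices, and Yang \cite{Yang} showed that $n^{2-o(1)}$ is necessary when $p$ is not an even integer. Better multi-pass bounds are known for sparse inputs \cite{BKKS}.

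Our tools are standard. The sparse sketch is the CountSketch of Charikar, Chen and Farach-Colton \cite{CCF}. Lemma~\ref{lem:one} is the second-moment calculation of Alon, Matias and Szegedy \cite{AMS} and Thorup and Zhang \cite{TZ}, together with its usual consequence for approximate matrix multiplication (see \cite[Section~2.2]{Woo}).

Several independent sketches have also been analyzed together. A constant-factor loss in variance per sketch appears for multi-join queries \cite{DGGR}, for TensorSketch \cite{ANW}, and recently for general tensor networks \cite{HNGN}. Those bounds measure the error against a product of Frobenius norms. In our setting this product is $\norm{A}_F^p$, which can be $n^{p/2-1}$ times larger than $\norm{A}_{S_p}^p$. Apers, Cornelissen and Wang \cite{ACW} approximate a product of many matrices by inserting a sketch between consecutive factors, which is the kind of random product considered in Lemma~\ref{lem:many}. We are not aware of an earlier proof of Theorem~\ref{thm:main} along the present lines.

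\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use $\norm{\cdot}_F$ for the Frobenius norm. As in \cite{BCK}, $p$ is fixed, and $O_p(\cdot)$ hides factors that depend on it. Space is counted in words. A word holds a sketch entry or $O(\log n)$ bits, and arithmetic on words takes unit time. We write $O(t^\omega)$ for the time to multiply two $t\times t$ matrices; the usual recursive algorithms do this in $O(t^2)$ words.

\begin{definition}[CountSketch]
Let $h:[n]\to[t]$ be a random function with $\Pr[h(a)=h(b)]\le 1/t$ for all $a\ne b$. Let $d(1),\dots,d(n)$ be four-wise independent uniform signs, independent of $h$. A \emph{CountSketch with $t$ rows} is the matrix $G\in\R^{t\times n}$ whose $a$-th column is $d(a)\,e_{h(a)}$.
\end{definition}

The $ZD$-sketch of \cite{BCK} is a special case. Standard polynomial hashing over finite fields gives functions $h$ and $d$ with these properties that take $O(1)$ words to store and $O(1)$ operations to evaluate \cite{CW,WC}.

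\section{The Estimator for PSD Matrices (and Integer $p$)}

In this section we prove the following theorem.

\begin{theorem}[{\cite[Theorem~3.8]{BCK}}]\label{thm:main}
Let $0<\eps<1/2$, let $p\ge2$ be an integer, and let $A\in\R^{n\times n}$ be a PSD matrix given as a turnstile stream. A number that lies in $(1\pm\eps)\norm{A}_{S_p}^p$ with probability at least $0.99$ can be computed with update time $O_p(\eps^{-2})$, using either
\begin{enumerate}
\item[(a)] one pass, space $O_p(\eps^{-2}n^{2-4/p})$ and query time $O_p(\eps^{-2}n^{(1-2/p)\omega})$; or
\item[(b)] $\ceil{p/2}$ passes, space $O_p(\eps^{-2}n^{1-1/(p-1)})$ and query time $O_p(\eps^{-2})$.
\end{enumerate}
When $p$ is even, the same holds for every $A\in\R^{n\times m}$ with $m\le n$.
\end{theorem}

The query time stated in \cite{BCK} for (b) is $O_p(\eps^{-2}n^{1-2/p})$; the smaller bound here comes from keeping one extra counter. As usual, the median of $O(\log(1/\delta))$ independent runs fails with probability at most $\delta$.

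We bound the variance in Section~\ref{sec:variance}, and implement the algorithms in Sections~\ref{sec:onepass} and~\ref{sec:multipass}.

\subsection{Variance of the Estimator}\label{sec:variance}

\begin{proposition}\label{prop:variance}
Let $p\ge2$ and $1\le t'\le t$ be integers. Let $G_1,\dots,G_p$ be independent CountSketches, where $G_1$ has $t'$ rows and the others have $t$ rows. For every symmetric $A\in\R^{n\times n}$, the estimator \eqref{eq:X} satisfies
\[
  \E X=\tr(A^p)
  \qquad\text{and}\qquad
  \Var(X)\le 3^p\,\frac{K}{t'}\,\norm{A}_{S_p}^{2p},
  \quad\text{where } K=\max\Big\{1,\frac{n^{p-2}}{t^{p-1}}\Big\}.
\]
\end{proposition}

This implies \eqref{eq:condition}, because the condition there gives $K\le t'$. We need two lemmas. The first is the standard calculation for one sketch.

\begin{lemma}\label{lem:one}
Let $P=G^TG$, where $G$ is a CountSketch with $t$ rows. Then $\E P=I$. Moreover, if $B\in\R^{n\times n}$ is fixed and $M\in\R^{n\times n}$ is random and independent of $P$, with finite second moments, then
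\begin{align}
  \Var(\tr(PM))&\le \Var(\tr M)+\tfrac2t\,\E\norm{M}_F^2,\label{eq:trace}\\
  \E\norm{BPM}_F^2&\le \E\norm{BM}_F^2+\tfrac2t\,\norm{B}_F^2\,\E\norm{M}_F^2.\label{eq:frob}
\end{align}
\end{lemma}

\begin{proof}
The entries of $P$ are $P_{ab}=d(a)d(b)\mathbf{1}_{\{h(a)=h(b)\}}$, so its diagonal entries equal $1$. The entries with $a<b$ have mean $0$ and variance at most $1/t$. They are uncorrelated, since in the product of two different ones some sign appears exactly once. Hence $\E P=I$, and for fixed $M$,
\[
  \Var(\tr(PM))=\sum_{a<b}\Var(P_{ab})\,(M_{ab}+M_{ba})^2\le\tfrac2t\norm{M}_F^2 .
\]
Each entry of $BPM$ has the form $x^TPy=\tr(Pyx^T)$, for a row $x^T$ of $B$ and a column $y$ of $M$. Its second moment is therefore at most $(x^Ty)^2+\frac2t\norm{x}_2^2\norm{y}_2^2$, and summing over the entries gives \eqref{eq:frob} for fixed $M$. For random $M$, condition on $M$. Averaging gives \eqref{eq:frob}, and the law of total variance gives \eqref{eq:trace}.
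\end{proof}

The second lemma removes the sketches one at a time.

\begin{lemma}\label{lem:many}
Suppose that $\norm{A^k}_F^2\le t$ for all $k\in[p]$. Let $Q_1,\dots,Q_s$ be $s\ge0$ independent matrices, each of the form $G^TG$ for a CountSketch $G$ with $t$ rows, and let
\[
  W=A^{k_0}Q_1A^{k_1}\cdots Q_sA^{k_s},
\]
where $k_0,\dots,k_s$ are positive integers with sum at most $p$. Then
\[
  \E\norm{W}_F^2\le 3^s\,t\qquad\text{and}\qquad\Var(\tr W)\le 3^s .
\]
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$, the first bound is the hypothesis and the variance is zero. For $s\ge1$, write $W=BQ_1M$ with $B=A^{k_0}$. Each of $M$, $BM$ and $MB$ is a product of the allowed form with $s-1$ sketches, and is independent of $Q_1$. Since $\tr W=\tr(Q_1MB)$, Lemma~\ref{lem:one} gives
\begin{align*}
  \E\norm{W}_F^2&\le\E\norm{BM}_F^2+\tfrac2t\norm{B}_F^2\,\E\norm{M}_F^2
     \le 3^{s-1}t+\tfrac2t\cdot t\cdot3^{s-1}t=3^st,\\
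  \Var(\tr W)&\le\Var(\tr(MB))+\tfrac2t\,\E\norm{MB}_F^2
     \le 3^{s-1}+\tfrac2t\cdot3^{s-1}t=3^s.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Let $P_i=G_i^TG_i$. Rotating the trace gives $X=\tr(P_1W)$ with $W=AP_2A\cdots P_pA$. The $P_i$ are independent with mean $I$, so $\E X=\tr(A^p)$.

Both sides of the variance bound are homogeneous of degree $2p$ in $A$, and the case $A=0$ is trivial. We may thus assume that $\norm{A}_{S_p}^{2p}=t/K$. Since $A$ is symmetric, $\norm{A^k}_F^2$ equals $f(k)=\sum_j\sigma_j^{2k}$. By H\"older's inequality $f(1)\le n^{1-2/p}\norm{A}_{S_p}^2$, and so the definition of $K$ gives
\[
  f(1)^p\le n^{p-2}\,\frac tK\le t^p
  \qquad\text{and}\qquad
  f(p)\le\Big(\sum_j\sigma_j^p\Big)^2=\frac tK\le t .
\]
As a sum of exponentials, $f$ is convex, so $f(k)\le t$ for all $k\in[p]$. Hence Lemma~\ref{lem:many} applies to $W$ with $s=p-1$. Using \eqref{eq:trace} for $P_1$, and then $t'\le t$, we obtain
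\[
  \Var(X)\le\Var(\tr W)+\frac2{t'}\,\E\norm{W}_F^2
  \le 3^{p-1}\Big(1+\frac{2t}{t'}\Big)
  \le 3^p\,\frac{t}{t'}
  =3^p\,\frac K{t'}\,\norm{A}_{S_p}^{2p}.\qedhere
\]
\end{proof}

\subsection{One-Pass Algorithm}\label{sec:onepass}

What remains is the implementation, for which we follow \cite{BCK}. Two steps are common to both algorithms.

First, we may assume that $A$ is symmetric and $\tr(A^p)=\norm{A}_{S_p}^p$. This holds when $A$ is PSD. For even $p$ and general $A\in\R^{n\times m}$, we run the algorithm on
$\hat A=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$
and halve the answer. This matrix has order at most $2n$, and an update to $A$ is two updates to $\hat A$. Its nonzero eigenvalues are the numbers $\pm\sigma_j$ with $\sigma_j>0$, so $\tr(\hat A^p)=\norm{\hat A}_{S_p}^p=2\norm{A}_{S_p}^p$.

Second, we compute $\ceil{100\cdot3^p/\eps^2}$ independent copies of $X$ in parallel and report their average. If $t't^{p-1}\ge n^{p-2}$, then by Proposition~\ref{prop:variance} and Chebyshev's inequality, the average lies in $(1\pm\eps)\norm{A}_{S_p}^p$ with probability at least $0.99$. It thus suffices to choose such $t'$ and $t$ and to bound the cost of one copy.

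\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $t'=t=\ceil{n^{1-2/p}}$, so that $t^p\ge n^{p-2}$. We store the functions $h_i,d_i$ that define $G_i$, and the matrices $S_1,\dots,S_p$, in $O(pt^2)$ words. An update $(a,b,\Delta)$ changes a single entry of each $S_i$: it adds $\Delta\,d_i(a)\,d_{i+1}(b)$ in position $(h_i(a),h_{i+1}(b))$. This takes $O(p)$ time in total. At the end we multiply the $S_i$ and take the trace, in $O(pt^\omega)$ time.
\end{proof}

\subsection{Multi-Pass Algorithm}\label{sec:multipass}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $t'=1$ and $t=\ceil{n^{1-1/(p-1)}}$, so that $t^{p-1}\ge n^{p-2}$. Now $S_1$ is a row vector and $S_p$ is a column vector. Let $\ell=\ceil{p/2}$ and $r=p-\ell$. Starting from $u_0=v_0=1$, define row and column vectors of length $t$ by
\[
  u_j=u_{j-1}S_j\quad(1\le j\le\ell),\qquad
  v_j=S_{p+1-j}\,v_{j-1}\quad(1\le j\le r).
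\]
Then $X=u_\ell v_r$. We store these vectors, initially zero, and the hash functions in $O(pt)$ words. The matrices $S_i$ are not stored.

Pass $j$ computes $u_j$, and also $v_j$ if $j\le r$, from the vectors completed in the previous pass. As in part (a), an update would add a known amount $\eta$ to a single entry $(\alpha,\beta)$ of $S_j$. We therefore add $\eta\,(u_{j-1})_\alpha$ to $(u_j)_\beta$, and treat $v_j$ symmetrically. This takes $O(1)$ time.

We also keep the current value of $u_\ell v_r$ in a counter. Whenever a coordinate of one of these two vectors changes, we add to the counter the change times the same coordinate of the other vector. This too takes $O(1)$ time, and after pass $\ell$ the counter holds $X$.
\end{proof}

\appendix

\section{Gaussian Sketches and the Dependence on $p$}

The proof of Proposition~\ref{prop:variance} uses the distribution of each sketch only through Lemma~\ref{lem:one}. This has two consequences, neither of which is needed for Theorem~\ref{thm:main}.

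\paragraph*{Gaussian sketches}
Let $G\in\R^{t\times n}$ have four-wise independent $N(0,1/t)$ entries. Then $P=G^TG$ has mean $I$, and its entries $P_{ab}$ with $a\le b$ are uncorrelated, with variance $1/t$ for $a<b$ and $2/t$ for $a=b$. For fixed $M$ it follows that
\[
  \Var(\tr(PM))=\frac1t\sum_{a<b}(M_{ab}+M_{ba})^2+\frac2t\sum_aM_{aa}^2\le\frac2t\norm{M}_F^2 .
\]
So Lemma~\ref{lem:one} and Proposition~\ref{prop:variance} hold for these sketches as well. This recovers \cite[Proposition~3.4 and Lemma~3.5]{BCK}, whose variance bounds contain both of the terms $1$ and $n^{p-2}/(t't^{p-1})$.

\paragraph*{Dependence on $p$}
As for tensor-product sketches \cite{AKK}, the exponential factor can be avoided. Give $G_1$ a total of $pt'$ rows and each other $G_i$ a total of $pt$ rows. The coefficients $2/t$ and $2/t'$ supplied by Lemma~\ref{lem:one} become $2/(pt)$ and $2/(pt')$. The proofs of Lemma~\ref{lem:many} and Proposition~\ref{prop:variance} then go through with $1+2/p$ in place of $3$, so $3^p$ is replaced by $(1+2/p)^p\le e^2$. Hence $O(\eps^{-2})$ copies suffice, and all the constants hidden in Theorem~\ref{thm:main} can be taken polynomial in $p$.

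\end{document}
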